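\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the partition function bound for the log gas]{A short proof of the uniform partition function bound for the repulsive log gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Delgadino and Gvalani: for repulsive interactions with a logarithmic singularity, in any dimension and at any temperature, the partition function of the modulated energy is bounded independently of the number of particles. The constant depends on the base measure only through a bound on its density. Earlier proofs go through high-order moment estimates, concentration inequalities for $U$-statistics, or cluster expansions. We instead integrate out the particles one at a time, after adding to the energy a quadratic corrector which makes the induction close. The argument rests on the Cauchy--Schwarz inequality and on the bound $e^u\le 1+u+u^2$ for $u\le1$.
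\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof of the estimate behind the optimal mean-field convergence rate for the repulsive log gas. The model consists of $N$ particles in $\Omega=\T^d$ or $\R^d$ evolving by
\begin{equation}\label{eq:particles}
\mathrm{d}X^i_t=-\nabla V(X^i_t)\dx t-\frac1N\sum_{j\ne i}\nabla_1W(X^i_t,X^j_t)\dx t+\sqrt2\dx B^i_t\,.
\end{equation}
Here the $B^i$ are independent Brownian motions, $V$ is a confining potential, and $W$ is a symmetric interaction which behaves like $-\ln|x-y|$ near the diagonal. For large $N$, one compares the law $\rho^N_t$ of the system with $\bar\rho_t^{\otimes N}$, where
\[
\partial_t\bar\rho_t=\Delta\bar\rho_t+\nabla\cdot\big(\bar\rho_t\nabla(V+W\star\bar\rho_t)\big)\,,\qquad (W\star\bar\rho)(x)\coloneqq\int_\Omega W(x,y)\dx{\bar\rho}(y)\,.
\]
The error is measured by $\overline{\cH}\coloneqq N^{-1}\cH$, with $\cH$ the relative entropy. For smooth interactions and independent initial positions it is of order $1/N$. For the log gas, the methods of Jabin and Wang \cite{JW}, Serfaty \cite{Ser}, and Bresch, Jabin, and Wang \cite{BJW} lead to the order $(\ln N)/N$. Delgadino and Gvalani \cite{DG} removed the logarithm by proving a static estimate, which we now describe.

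\subsection{Modulated free energy method}
Given $\bar\rho\in\cP(\Omega)$ and $x\in\Omega^N$, set
\begin{equation}\label{eq:defI}
\eta^N_x\coloneqq N^{-\frac12}\sum_{i=1}^N(\delta_{x_i}-\bar\rho)\,,\qquad
\mathring I_W[\eta]\coloneqq\frac12\int_{\Omega^2\setminus\Delta}W(y,z)\dx\eta(y)\dx\eta(z)\,,
\end{equation}
where $\Delta$ is the diagonal. The method of \cite{BJW} follows the quantity
\[
F^N(t)=\overline{\cH}(\rho^N_t|\bar\rho_t^{\otimes N})+\frac1N\int_{\Omega^N}\mathring I_W[\eta^N_x]\dx{\rho^N_t}(x)\,,
\]
with $\eta^N_x$ built from $\bar\rho_t$. When $\bar\rho_t$ is regular enough, its derivative is at most $C\overline{\cH}+C/N$. To apply Gronwall's lemma, one needs $F^N$ to control $\overline{\cH}$. This is not automatic, because removing the diagonal destroys the positivity of the energy. The pointwise bound $\mathring I_W[\eta^N_x]\ge-C\ln N$ of \cite{Ser} gives such a control at the price of a logarithm. The following result avoids that loss (see Theorem~\ref{thm:main} for the full statement).

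\begin{theorem}[Delgadino--Gvalani]\label{thm:intro}
Let $W$ be a repulsive interaction of logarithmic type, let $\beta>0$, and let $\bar\rho\in\cP(\Omega)$ have density at most $\Lambda$. There is $C=C(W,\beta,\Lambda)$ such that, for all $N\geq1$,
\begin{equation}\label{eq:defZ}
Z_{N,\beta}\coloneqq\int_{\Omega^N}e^{-\beta\mathring I_W[\eta^N_x]}\dx{\bar\rho^{\otimes N}}(x)\le C\,.
\end{equation}
\end{theorem}

By entropy duality, \eqref{eq:defZ} gives $F^N\ge\frac12\overline{\cH}-C/N$, and the Gronwall argument then yields the rate $1/N$. We refer to \cite{DG} for the dynamical part. Our contribution is a new proof of \eqref{eq:defZ}.

\subsection{Method of proof}
Bounds of the form \eqref{eq:defZ} go back to Ben Arous and Brunaud \cite{BB} for regular kernels. Jabin and Wang \cite[Theorem 4]{JW} treated small bounded kernels. Grotto and Romito \cite{GR} treated the Green's function of $\T^2$ with uniform base measure, by separating its short-range and long-range parts.

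We know of three proofs for logarithmic kernels and general base measures at all temperatures. The original one \cite{DG} adapts Nelson's construction of the $\varphi^4_2$ measure. It writes $Z_{N,\beta}$ as an integral over level sets, regularises $W$ at a scale depending on the level, and controls high moments of the error by counting multi-indices. Delgadino, Gvalani, and Rosenzweig \cite{DGR} combine a layer-cake argument with exponential inequalities for canonical $U$-statistics (for such inequalities, see \cite{GLZ}). Wang and Zhao \cite{WZ} cut $W$ at a single scale depending on $\beta$, and handle the remainder by a Mayer expansion and the Penrose tree-graph identity. Duerinckx and Jabin \cite{DJ} had used such an expansion for square-integrable kernels on the torus at high temperature. The papers \cite{DGR,WZ} also cover Riesz kernels and identify the limit of the partition function, a question we do not address.

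Our proof has two steps. The first is the splitting used in \cite{WZ}, which is the closest earlier work, and we claim no novelty for it. We write $W=W_\eps+(W-W_\eps)$ with $\eps$ independent of $N$. The first part has energy bounded below by repulsivity. The second part, multiplied by $\beta$ and centred, is a kernel $G$ which is small in $L^2$ and has a small negative part.

The second step is to bound the exponential moment of $-\frac1N\sum_{i<j}G(X_i,X_j)$ for independent $\bar\rho$-distributed points $X_i$. This is where the work lies in the earlier proofs, and estimates of this kind are what the cluster expansions of \cite{DJ,WZ} provide. We obtain the one we need by a direct induction (Lemma~\ref{lem:exp}), with no expansion, no moment bounds, and no outside concentration inequality.

\subsection{The quadratic corrector}
Let $h_n=\frac1N\sum_{i\le n}G(X_i,\cdot)$ be the potential generated by the first $n$ particles. It has mean zero and is bounded below, so integrating out the next particle costs
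\[
\int_\Omega e^{-h_n}\dx{\bar\rho}\le\exp\big(\|h_n\|_{L^2(\bar\rho)}^2\big)\,.
\]
This cost is random. Rather than estimating it separately, we keep a multiple of $\|h_n\|^2_{L^2(\bar\rho)}$ in the exponent, proportional to the number $N-n$ of particles still to come. Each step releases one share of this corrector, which pays for that step. The fluctuations of the corrector itself are harmless because $G$ is small. The corrector vanishes both at $n=0$ and at $n=N$, so it leaves no trace in the result.

Compensating an exponential martingale by its conditional variance is a classical idea \cite{Fre}. Martingale methods were applied to $U$-statistics of order two by Houdr\'e and Reynaud-Bouret \cite{HRB}, and to the Jabin--Wang estimate by Lim, Lu, and Nolen \cite{LLN}. Particles are also integrated out successively in \cite[Section 2.2]{DJ}, to get a bound exponential in $N$ which uses no cancellation. We have not seen the corrector above used for this problem.

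\section{Assumptions and main result}\label{sec:main}

From now on, $\Omega$ is $\T^d$, $\R^d$, or a smooth bounded open subset of $\R^d$, with $d\ge1$. We write $\cP_\Lambda(\Omega)$ for the set of probability measures with density at most $\Lambda$. The interaction $W:\Omega^2\to(-\infty,\infty]$ is symmetric and Borel. It comes with a family of symmetric Borel regularisations $W_\eps:\Omega^2\to\R$, indexed by $0<\eps<\eps_0\le1$.

\begin{assumption}[Repulsivity]\label{ass:rep}
For each $\eps$, we have $\int_{\Omega^2}W_\eps\dx{\eta^{\otimes2}}\ge0$ for every finite signed measure $\eta$ with $\eta(\Omega)=0$ for which the integral converges absolutely.
\end{assumption}

\begin{assumption}[Logarithmic singularity]\label{ass:log}
There are $C_0,K,\alpha>0$ and, for each $\Lambda$, there are $C_1,\kappa>0$ such that, for all $x,y\in\Omega$, $\eps\in(0,\eps_0)$ and $\bar\rho\in\cP_\Lambda(\Omega)$,
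\begin{enumerate}
\item $W_\eps(x,x)\le C_0(1+|\ln\eps|)$,
\item $\|(W-W_\eps)(x,\cdot)\|_{L^2(\bar\rho)}^2\le C_1\eps^\kappa$,
\item $(W-W_\eps)(x,y)\ge-K\eps^\alpha$.
\end{enumerate}
\end{assumption}

\begin{remark}
Assumptions 2.1 and 2.2 of \cite{DG} imply ours. There, $W_\eps=P_\eps W$ with $P_\eps$ the heat semigroup (its $1/2$-fractional version if $d=1$), the bound (1) is two-sided, and the analogue of (2) is required in every $L^p$.\footnote{Letting $C_1,\kappa$ depend on $\bar\rho$ itself gives no extra generality. If no choice worked on all of $\cP_\Lambda(\Omega)$, we could pick $\bar\rho_n\in\cP_\Lambda(\Omega)$ violating (2) with $C_1=4^n$ and $\kappa=1/n$. Then no choice would work for $\sum_{n\ge1}2^{-n}\bar\rho_n$.} In Appendix~\ref{app} we check our assumptions directly for the log gas.
\end{remark}

The definition \eqref{eq:defI} involves the integral of $W$ against $\bar\rho^{\otimes2}$, so it presupposes $W\in L^1(\bar\rho^{\otimes2})$. We always understand this to hold, and the upper bounds below do not depend on the size of that norm. Put
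\[
w(\bar\rho)\coloneqq\int_{\Omega^2}W\dx{\bar\rho^{\otimes2}}\,.
\]
Since $\bar\rho$ has no atoms, for $\bar\rho^{\otimes N}$-almost every $x$ the points $x_i$ are distinct and
\begin{equation}\label{eq:expand}
\mathring I_W[\eta^N_x]=\frac1N\sum_{i<j}W(x_i,x_j)-\sum_{i=1}^N(W\star\bar\rho)(x_i)+\frac N2\,w(\bar\rho)\,.
\end{equation}
Integrating this identity gives
\begin{equation}\label{eq:mean}
\int_{\Omega^N}\mathring I_W[\eta^N_x]\dx{\bar\rho^{\otimes N}}(x)=-\frac12\,w(\bar\rho)\,.
\end{equation}

We can now state the result, which is \cite[Theorem 2.5]{DG} with an explicit dependence on $\beta$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:rep} and~\ref{ass:log} hold. For each $\Lambda$ there is a constant $C$, depending only on $\eps_0,C_0,K,\alpha,C_1,\kappa$, such that for all $\bar\rho\in\cP_\Lambda(\Omega)$, $\beta>0$ and $N\ge1$,
\begin{equation}\label{eq:main}
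\frac\beta2\,w(\bar\rho)\le\ln Z_{N,\beta}\le C_\beta\coloneqq1+C\beta\ln(2+\beta)\,.
\end{equation}
In particular, $Z_{N,\beta}\ge1$ if $w(\bar\rho)\ge0$. Moreover, every $\rho^N\in\cP(\Omega^N)$ with finite entropy relative to $\bar\rho^{\otimes N}$ satisfies
\begin{equation}\label{eq:entropy}
-\frac\beta N\int_{\Omega^N}\mathring I_W[\eta^N_x]\dx{\rho^N}(x)\le\frac12\,\overline{\cH}(\rho^N|\bar\rho^{\otimes N})+\frac{C_{2\beta}}{2N}\,.
\end{equation}
\end{theorem}

\begin{remark}
The statement printed in \cite{DG} needs two small corrections. First, $\bar\rho$ must be subtracted once for each particle in $\eta^N_x$, as in \eqref{eq:defI} and as in the computations of \cite{DG}. Second, the lower bound is given there as $Z_{N,\beta}\ge1$ with no sign condition, and in that generality it is false. Indeed, $W\equiv-1$ satisfies all the hypotheses and has $Z_{N,\beta}=e^{-\beta/2}$. The lower bound in \eqref{eq:main}, also recorded in \cite{DGR}, is an equality in this example. The condition $w(\bar\rho)\ge0$ always holds for the periodic log gas, whose Fourier coefficients are non-negative.
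\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\beta>0$ and $\bar\rho\in\cP_\Lambda(\Omega)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\bar\rho)$. Choose
\begin{equation}\label{eq:eps}
\eps\coloneqq\min\Big\{\frac{\eps_0}2,\ (16\beta K)^{-1/\alpha},\ (256\beta^2C_1)^{-1/\kappa}\Big\}\,.
\end{equation}
By Assumption~\ref{ass:log} (2) and (3), the remainder $R\coloneqq\beta(W-W_\eps)$ satisfies
\begin{equation}\label{eq:R}
R\ge-\tfrac1{16}\,,\qquad\sup_{x\in\Omega}\|R(x,\cdot)\|\le\tfrac1{16}\,.
\end{equation}
We centre it by setting
\[
r\coloneqq R\star\bar\rho\,,\qquad m\coloneqq\int_\Omega r\dx{\bar\rho}\,,\qquad G(x,y)\coloneqq R(x,y)-r(x)-r(y)+m\,.
\]
The first lemma is deterministic and reduces the problem to the kernel $G$.

\begin{lemma}\label{lem:split}
The kernel $G$ is symmetric and, for every $x\in\Omega$,
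\begin{equation}\label{eq:G}
\int_\Omega G(x,y)\dx{\bar\rho}(y)=0\,,\qquad G(x,\cdot)\ge-\tfrac14\,,\qquad\|G(x,\cdot)\|\le\tfrac18\,.
\end{equation}
Furthermore, for $\bar\rho^{\otimes N}$-almost every $x\in\Omega^N$,
\begin{equation}\label{eq:split}
\beta\mathring I_W[\eta^N_x]\ge\frac1N\sum_{i<j}G(x_i,x_j)-\frac\beta2\sup_{y\in\Omega}W_\eps(y,y)-\frac3{32}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:R} we have $|r|\le\frac1{16}$ and $|m|\le\frac1{16}$, so $G\ge-\frac14$. Write $G(x,\cdot)=(R(x,\cdot)-r(x))-(r-m)$. Each bracket is a function of norm at most $\frac1{16}$ minus its mean. This gives the other two properties in \eqref{eq:G}.

Next, $\beta\mathring I_W=\beta\mathring I_{W_\eps}+\mathring I_R$. For almost every $x$ the integrals involved converge absolutely, because $W,R\in L^1(\bar\rho^{\otimes2})$. Restoring the diagonal and using Assumption~\ref{ass:rep}, we find
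\[
\mathring I_{W_\eps}[\eta^N_x]=\frac12\int_{\Omega^2}W_\eps\dx{(\eta^N_x)^{\otimes2}}-\frac1{2N}\sum_{i=1}^NW_\eps(x_i,x_i)\ge-\frac12\sup_{y\in\Omega}W_\eps(y,y)\,.
\]
Formula \eqref{eq:expand}, applied to $R$, gives
\[
\mathring I_R[\eta^N_x]=\frac1N\sum_{i<j}G(x_i,x_j)-\frac1N\sum_{i=1}^Nr(x_i)+\frac m2\ge\frac1N\sum_{i<j}G(x_i,x_j)-\frac3{32}\,.
\]
The two bounds together prove \eqref{eq:split}.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}[Exponential inequality]\label{lem:exp}
Let $G$ be any symmetric measurable kernel satisfying \eqref{eq:G}, and let $X_1,\dots,X_N$ be independent with law $\bar\rho$. Then
\[
\E\exp\Big(-\frac1N\sum_{i<j}G(X_i,X_j)\Big)\le e^{1/16}\,.
\]
\end{lemma}

\begin{proof}
For $0\le n\le N$, define
\[
h_n\coloneqq\frac1N\sum_{i\le n}G(X_i,\cdot)\,,\qquad
\Phi_n\coloneqq-\frac1N\sum_{i<j\le n}G(X_i,X_j)+4(N-n)\|h_n\|^2\,.
\]
Then $\Phi_0=0$, and we have to bound $\E e^{\Phi_N}$. By \eqref{eq:G}, the function $h_n$ has mean zero, $h_n\ge-\frac14$, and $\|h_n\|\le\frac18$.

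Fix $n<N$ and put $\theta\coloneqq(N-n-1)/N\in[0,1]$. Expanding the square of the norm of $h_{n+1}=h_n+\frac1NG(X_{n+1},\cdot)$, we obtain
\begin{equation}\label{eq:increment}
\Phi_{n+1}-\Phi_n=\xi(X_{n+1})-4\|h_n\|^2+\frac{4\theta}N\|G(X_{n+1},\cdot)\|^2\,,
\end{equation}
where
\[
\xi(x)\coloneqq-h_n(x)+8\theta\,\langle h_n,G(x,\cdot)\rangle\,.
\]
The function $\xi$ depends only on $X_1,\dots,X_n$. Its second term has mean zero, by Fubini's theorem and the centring of $G$. By Cauchy--Schwarz, that term is at most $\|h_n\|$ in absolute value. Therefore
\[
\int_\Omega\xi\dx{\bar\rho}=0\,,\qquad\xi\le\tfrac14+\tfrac18\le1\,,\qquad\|\xi\|\le2\|h_n\|\,.
\]
Since $e^u\le1+u+u^2$ for all $u\le1$, it follows that
\[
\int_\Omega e^{\xi}\dx{\bar\rho}\le1+4\|h_n\|^2\le e^{4\|h_n\|^2}\,.
\]
This cancels the second term of \eqref{eq:increment}, and the third term is at most $\frac1{16N}$. As $X_{n+1}$ is independent of $X_1,\dots,X_n$, we conclude that
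\[
\E\big[e^{\Phi_{n+1}}\,\big|\,X_1,\dots,X_n\big]\le e^{\frac1{16N}}\,e^{\Phi_n}\,.
\]
Applying this for $n=N-1,\dots,0$ gives $\E e^{\Phi_N}\le e^{1/16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas~\ref{lem:split} and~\ref{lem:exp} give
\begin{equation}\label{eq:explicit}
\ln Z_{N,\beta}\le\frac\beta2\sup_{y\in\Omega}W_\eps(y,y)+\frac5{32}\,.
\end{equation}
By Assumption~\ref{ass:log} (1) and the choice \eqref{eq:eps}, the supremum is at most $C\ln(2+\beta)$. This is the upper bound in \eqref{eq:main}. The lower bound follows from \eqref{eq:mean} and Jensen's inequality. Finally, \eqref{eq:entropy} is the Donsker--Varadhan inequality
\[
\int_{\Omega^N}f\dx{\rho^N}\le\cH(\rho^N|\bar\rho^{\otimes N})+\ln\int_{\Omega^N}e^f\dx{\bar\rho^{\otimes N}}
\]
for $f(x)=-2\beta\mathring I_W[\eta^N_x]$, divided by $2N$.
\end{proof}

\section{Application to the Gibbs measure}\label{sec:gibbs}

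For completeness, we recall how the theorem yields the equilibrium estimate of \cite[Section 4]{DG}; see also \cite{WZ}. The Gibbs measure associated with \eqref{eq:particles} is
\[
M_N(\mathrm dx)\propto\exp\Big(-\frac1N\sum_{i<j}W(x_i,x_j)-\sum_{i=1}^NV(x_i)\Big)\dx x\,.
\]
We compare it with a solution $\bar\mu$ of the Euler--Lagrange equation of the mean-field free energy.

\begin{theorem}
Let Assumptions~\ref{ass:rep} and~\ref{ass:log} hold. Suppose that $\bar\mu\in\cP_\Lambda(\Omega)$ has a positive density proportional to $e^{-V-W\star\bar\mu}$ and that $W\in L^1(\bar\mu^{\otimes2})$. Then, for all $N\ge1$,
\[
\overline{\cH}(\bar\mu^{\otimes N}|M_N)\le\frac{C_{\beta=1}-\frac12w(\bar\mu)}N\,,\qquad
\overline{\cH}(M_N|\bar\mu^{\otimes N})\le\frac{C_{\beta=2}-w(\bar\mu)}N\,,
\]
with $C_\beta$ as in \eqref{eq:main}.
\end{theorem}

\begin{proof}
Take $\bar\rho=\bar\mu$. By \eqref{eq:expand}, the density of $M_N$ with respect to $\bar\mu^{\otimes N}$ is $f(x)=Z_{N,1}^{-1}e^{-\mathring I_W[\eta^N_x]}$. Hence \eqref{eq:mean} gives
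\[
\cH(\bar\mu^{\otimes N}|M_N)=\ln Z_{N,1}-\tfrac12w(\bar\mu)\,,
\]
while Jensen's inequality gives
\[
\cH(M_N|\bar\mu^{\otimes N})\le\ln\int_{\Omega^N}f\dx{M_N}=\ln Z_{N,2}-2\ln Z_{N,1}\,.
\]
Both claims now follow from \eqref{eq:main}.
\end{proof}

\appendix
\section{Estimates for the repulsive log gas}\label{app}

Theorem~\ref{thm:main} leaves us free to choose the regularisation. For the two standard examples, it is convenient to truncate the usual representation of the kernel as a superposition of heat kernels, in the spirit of \cite{WZ}.

\begin{lemma}
Let $d\ge1$. Each of the kernels
\[
W(x,y)=-\ln|x-y|\ \text{ on }\R^d\,,\qquad
W(x,y)=\sum_{k\in\Z^d\setminus\{0\}}\frac{e^{2\pi ik\cdot(x-y)}}{|2\pi k|^d}\ \text{ on }\T^d
\]
admits regularisations satisfying Assumptions~\ref{ass:rep} and~\ref{ass:log}, with $\eps_0=1$, $\alpha=\kappa=d/2$ and $C_1=C_d\Lambda$.
\end{lemma}

\begin{proof}
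Write $z=x-y$. On $\R^d$, Frullani's formula reads $-\ln|z|=\frac12\int_0^\infty(e^{-t|z|^2}-e^{-t})\frac{\mathrm dt}t$. We take
\[
W_\eps(x,y)\coloneqq c_\eps-\frac12\int_0^{1/\eps}\big(1-e^{-t|z|^2}\big)\frac{\mathrm dt}t\,,\qquad
c_\eps\coloneqq\frac12\int_0^\infty\big(\mathbf 1_{t<1/\eps}-e^{-t}\big)\frac{\mathrm dt}t\,.
\]
Gaussians are positive definite, and constants vanish against measures of zero mass, so Assumption~\ref{ass:rep} follows from Fubini's theorem. On the diagonal, $W_\eps=c_\eps\le\frac12(1+|\ln\eps|)$. The remainder is
\[
(W-W_\eps)(x,y)=\frac12\int_{1/\eps}^\infty e^{-t|z|^2}\frac{\mathrm dt}t\ge0\,.
\]
By Minkowski's inequality, its norm in $L^2(\mathrm dz)$ is at most $\frac12\int_{1/\eps}^\infty(\frac\pi{2t})^{d/4}\frac{\mathrm dt}t=\frac2d(\frac{\pi\eps}2)^{d/4}$.

On $\T^d$, let $p_t$ be the heat kernel. Comparing Fourier coefficients shows that
\[
W(x,y)=\frac1{\Gamma(d/2)}\int_0^\infty(p_t(z)-1)\,t^{\frac d2-1}\dx t\,,
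\]
and we take this formula as the pointwise definition of $W$. Define $W_\eps$ by restricting the integral to $t>\eps$. Its Fourier coefficients are non-negative and summable, which gives Assumption~\ref{ass:rep}. The quantity $p_t(0)-1$ is at most $C_dt^{-d/2}$ for $t\le2$ and decays exponentially as $t\to\infty$, which gives (1). Since $\|p_t-1\|_{L^2(\T^d)}^2=p_{2t}(0)-1$, Minkowski's inequality bounds the $L^2(\mathrm dz)$ norm of $W-W_\eps$ by $C_d\eps^{d/4}$, which gives (2). Lastly, $p_t\ge0$ implies $W-W_\eps\ge-\eps^{d/2}/\Gamma(\frac d2+1)$, which is (3).
\end{proof}

\begin{remark}
The proof of \eqref{eq:explicit} does not use the logarithmic rate in Assumption~\ref{ass:log} (1). For the Riesz kernel $|z|^{-s}=\Gamma(s/2)^{-1}\int_0^\infty e^{-t|z|^2}t^{s/2-1}\dx t$ on $\R^d$, with $0<s<d/2$, cut the integral at $t=1/\eps$. This gives a bounded positive definite $W_\eps$ and a non-negative remainder of $L^2$ norm $O(\eps^{(d-2s)/4})$. Hence \eqref{eq:explicit} also recovers the uniform-in-$N$ bound of \cite{DGR,WZ} for these kernels.
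\end{remark}

\end{document}
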